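\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\norm[1]{\lVert #1\rVert}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\NN{\mathbb N}
\newcommand\K{\mathcal K}
\newcommand\HK{\mathcal H(\mathcal K)}
\newcommand\BK{\mathcal B(\mathcal K)}
\newcommand\SK{\mathcal S(\mathcal K)}
\newcommand\PK{\mathcal P\otimes\mathcal K}
\newcommand\EK{\mathcal E\otimes\mathcal K}
\newcommand\dd{\,\mathrm d}
\renewcommand\Re{\operatorname{Re}}

\title[Self-Adjointness of Toeplitz Operators via Dilations]
{Self-Adjointness of Toeplitz Operators\\ via Dilations}
\author{Claude}
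\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the self-adjointness theorem of Bauer, van Luijk,
Stottmeister and Werner for Toeplitz operators with unbounded operator-valued
symbols on the Segal-Bargmann space. One Gaussian kernel estimate shows that
every function $g$ in the natural domain is the graph-norm limit of its dilates
$g(rz)$. This yields self-adjointness and all the cores at once, without the
commutator theorem, the Berger-Coburn estimate or a symbol calculus. The
argument needs only a quadratic bound on the angular derivative of the
heat-transformed symbol.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A quantum Hamiltonian generates a unitary time evolution when it is
self-adjoint. The corresponding requirement in classical mechanics is that no
trajectory escapes to infinity in finite time, and a Lipschitz bound on the
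gradient of the Hamiltonian function is the usual way to ensure this. Bauer,
van Luijk, Stottmeister and Werner \cite{BLSW} showed that the same bound is
sufficient on the quantum side, if a function $f$ on the phase space
$\RR^{2n}\cong\CC^n$ is quantized by its Toeplitz operator $T_f$ on the
Segal-Bargmann space with parameter $t>0$. For scalar symbols their theorem
reads as follows.

\begin{thm}[{\cite[Thm.~1]{BLSW}}]\label{thm:scalar}
Let $0\le s<t/2$, and let $f:\CC^n\to\RR$ be measurable and of polynomial
growth. Suppose that its heat transform $F=\widetilde f^{(s)}$ is
differentiable, with
\begin{equation}\label{eq:osc}
  \norm{\partial_jF(z)-\partial_jF(w)}\lesssim 1+\abs{z-w},
  \qquad z,w\in\CC^n,\quad j=1,\dots,2n.
\end{equation}
Then $T_f$, equipped with its natural domain, is a self-adjoint operator.
\end{thm}

Here $\lesssim$ denotes an inequality up to a constant factor, and
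\eqref{eq:osc} is called bounded oscillation of the derivatives. The full result
\cite[Thm.~14]{BLSW} allows operator-valued symbols and identifies three cores.
We reprove all of it in Theorem~\ref{thm:main}.

Our method is the familiar way of approximating a holomorphic function $g$ by
polynomials: pass to the dilate $V_rg(z)=g(rz)$, $r<1$, and truncate its Taylor
series. To make this work in the graph norm of $T_f$, we need $[T_f,V_r]g\to0$ as
$r\uparrow1$. Now \eqref{eq:osc} controls how the integral kernel of $T_f$
changes under rotations. A dilation is a rotation by an imaginary angle, so by
holomorphy the same bound controls the kernel of $[T_f,V_r]$. This is the only
estimate in the proof, and it treats all $s\in[0,t/2)$ together.

The only earlier proof we know is the original one, which has two stages. For
$s=0$ it applies Nelson's commutator theorem \cite[Thm.~X.37]{RS} with the
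harmonic oscillator. The hypotheses of that theorem are checked by means of
operator inequalities and a composition formula for Toeplitz operators, on a
domain whose invariance comes from pseudodifferential calculus. For $s>0$ it
shows that $T_f-T_F$ is bounded, by a Taylor expansion and an operator-valued
extension of the Berger-Coburn estimate \cite{BC}. Short proofs of the scalar
Berger-Coburn estimate are given in \cite{BF,DM}, but they bear on the second
stage only. The later work of Fulsche and van Luijk \cite{FL} on Weyl operators
takes the theorem as an input.

We rely on none of these results, but several of our ideas have predecessors.
Identifying a minimal with a maximal operator by commuting it with a smoothing
family goes back to Friedrichs \cite{Fr}; see \cite{Th,Wo} for abstract
versions. The description of $T_f$ as an adjoint in Step~1 below is due to Janas
\cite{Ja}. The Gaussian computation that opens the proof of
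Lemma~\ref{lem:kernel} is the one behind the proof of the Berger-Coburn estimate
by Bauer and Fulsche \cite{BF}, also used in \cite[Sec.~4]{BLSW}. The angular
derivative appears in \cite[Cor.~18]{BLSW}, for $s=0$ and symbols of quadratic
growth. A related criterion of Falconi \cite{Fa} covers Fock space operators
whose part not commuting with the number operator is at most quadratic. Our
contribution is the passage from rotations to dilations in
Lemma~\ref{lem:kernel}, which replaces both stages of the original proof.

Section~\ref{sec:notation} fixes notation, Sections~\ref{sec:kernel}
and~\ref{sec:sa} contain the proof, and Section~\ref{sec:examples} illustrates
the weaker hypothesis that it uses.

\section{Notation}\label{sec:notation}

Fix $t>0$ and a separable complex Hilbert space $\K$. Inner products are linear
in the first argument, and $z\cdot w=\sum_jz_jw_j$. Put
\[
  \gamma_\tau(u)=(2\pi\tau)^{-n}e^{-\frac{\abs u^2}{2\tau}},\qquad
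  \dd\mu(u)=\gamma_t(u)\dd u,\qquad
  K(z,w)=e^{\frac{z\cdot\bar w}{2t}}.
\]
The \emph{Segal-Bargmann space} $\HK$ consists of the entire functions in
$L^2(\CC^n,\mu;\K)$. The orthogonal projection $P$ onto it has the integral
kernel $K$. Writing $K_zx$ for the function $K(\,\cdot\,,z)x$, where $x\in\K$, we
have
\begin{equation}\label{eq:rk}
  \ip{g(z)}x=\ip g{K_zx},\qquad
  \norm{g(z)}\le\norm g\,e^{\frac{\abs z^2}{4t}},\qquad g\in\HK.
\end{equation}
Every $g\in\HK$ is the orthogonal sum of its homogeneous Taylor components $g_k$
(see \cite[Sec.~1.6]{Fo} for these basic facts). Hence the \emph{dilations}
\[
  V_rg=g(r\,\cdot\,)=\sum_{k\ge0}r^kg_k,\qquad 0<r<1,
\]
are self-adjoint contractions, and $V_rg\to g$ as $r\uparrow1$.

Let $\PK$ be the space of $\K$-valued holomorphic polynomials, and let $\EK$ be
the linear span of the $K_zx$. Both are dense in $\HK$. Both are contained in
the space $\SK$ of \emph{Schwartz elements}, the $g\in\HK$ with
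\[
  \sup_z\,(1+\abs z)^Ne^{-\frac{\abs z^2}{4t}}\norm{g(z)}<\infty
  \quad\text{for all }N\in\NN.
\]
For scalar $g$ this condition characterizes the Bargmann transforms of Schwartz
functions \cite{Ba}. By the uniform boundedness principle it holds for $g$ if and
only if it holds for each $\ip{g(\cdot)}x$, so $\SK$ is the space used in
\cite{BLSW}.

A \emph{symbol} is a weakly measurable function $f:\CC^n\to\BK$ whose norm is
polynomially bounded. It is \emph{hermitian} if $f(z)^*=f(z)$ for all $z$.
Integrals and derivatives of $\BK$-valued functions are taken in the weak
operator topology. The \emph{heat transform} is $\widetilde f^{(s)}=f*\gamma_s$
for $s>0$, and $\widetilde f^{(0)}=f$; it is again a symbol. By the
Cauchy-Schwarz inequality, the integral
\[
  T_fg(z)=\int K(z,u)f(u)g(u)\dd\mu(u)
\]
converges absolutely for \emph{every} $g\in\HK$ and $z\in\CC^n$. The
\emph{natural domain} of the Toeplitz operator $T_f$ is therefore
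\begin{equation}\label{eq:domain}
  D(T_f)=\{g\in\HK: T_fg\in\HK\}.
\end{equation}
If $fg\in L^2(\CC^n,\mu;\K)$, then $g\in D(T_f)$ and $T_fg=P(fg)$. In particular
$\SK\subset D(T_f)$, and $T_f$ is symmetric on $\SK$ when $f$ is hermitian.

\section{The Kernel Estimate}\label{sec:kernel}

For a symbol $f$ and $\frac12\le r<1$ we set
\begin{align*}
  A(z,w)&=\int K(z,u)f(u)K(u,w)\dd\mu(u),\\
  \kappa_r(z,w)&=e^{-\frac{\abs z^2+\abs w^2}{4t}}\,\norm{A(z,rw)-A(rz,w)}.
\end{align*}
As we shall see, $A(z,rw)-A(rz,w)$ is the integral kernel of $[T_f,V_r]$.

\begin{lem}\label{lem:kernel}
Let $0\le s<t/2$, and suppose that $F=\widetilde f^{(s)}$ satisfies, for some
$C>0$,
\begin{equation}\label{eq:rot}
  \norm{F(e^{i\theta}u)-F(u)}\le C\abs\theta\,(1+\abs u^2),
  \qquad u\in\CC^n,\quad\theta\in\RR.
\end{equation}
Then $\kappa_r\to0$ pointwise as $r\uparrow1$, and there is a $\delta>0$ such
that $\kappa_r(z,w)\lesssim e^{-\delta\abs{z-w}^2}$ uniformly in $r$.
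\end{lem}

\begin{proof}
Put $\tau=t-s$ and $4\delta=\frac1{4t}-\frac1{8\tau}$, which is positive because
$s<t/2$. Let
\[
  Q=\abs z^2+\abs w^2-2r\Re(z\cdot\bar w)
   =r\abs{z-w}^2+(1-r)(\abs z^2+\abs w^2).
\]
We show that, with a constant depending only on $C,n,s,t$,
\begin{equation}\label{eq:goal}
  \kappa_r(z,w)\lesssim(1-r)(1+\abs z^2+\abs w^2)\,e^{-4\delta Q}.
\end{equation}
Both claims follow, since the right side tends to zero as $r\uparrow1$ and is at
most $(1+Q)e^{-4\delta Q}\lesssim e^{-2\delta Q}\le e^{-\delta\abs{z-w}^2}$. To
prove \eqref{eq:goal} we may take $f$ to be complex-valued, by passing to
$\ip{f(\cdot)x}y$ with unit vectors $x,y\in\K$.

We first express $A$ through $F$. We have $A=K\Phi$, where
\[
  \Phi(z,w)=(2\pi\tau)^{-n}\int F(u)\,
  e^{-\frac{(u-z)\cdot(\bar u-\bar w)}{2\tau}}\dd u.
\]
Indeed, $A/K$ and $\Phi$ are entire functions of $(z,\bar w)$, and on the
diagonal $z=w$ both equal $f*\gamma_t=F*\gamma_\tau$. Applying
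$\partial^\alpha\bar\partial^\beta$ to this restriction at $0$ shows that they
have the same Taylor coefficients.

Rotating both arguments of $\Phi$ by $e^{i\theta}$ amounts to replacing $F(u)$
by $F(e^{i\theta}u)$. The real part of $(u-z)\cdot(\bar u-\bar w)$ is
$\abs{u-\frac{z+w}2}^2-\frac14\abs{z-w}^2$, so \eqref{eq:rot} gives
\begin{equation}\label{eq:Phi}
\begin{split}
  \abs{\Phi(e^{i\theta}z,e^{i\theta}w)-\Phi(z,w)}
  &\le C\abs\theta\,e^{\frac{\abs{z-w}^2}{8\tau}}
     \int(1+\abs u^2)\,\gamma_\tau\bigl(u-\tfrac{z+w}2\bigr)\dd u\\
  &\lesssim\abs\theta\,(1+\abs z^2+\abs w^2)\,e^{\frac{\abs{z-w}^2}{8\tau}}.
\end{split}
\end{equation}

Now fix $z,w,r$. The function $\varphi(\lambda)=\Phi(\lambda z,rw/\bar\lambda)$
is holomorphic on $\CC\setminus\{0\}$. For $\lambda\in[r,1]$, the points
$z'=\lambda z$ and $w'=rw/\lambda$ satisfy $\abs{z'}\le\abs z$,
$\abs{w'}\le\abs w$ and $z'\cdot\overline{w'}=r\,z\cdot\bar w$, and hence
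$\abs{z'-w'}^2\le Q$. Moreover,
$\varphi(e^{i\theta}\lambda)=\Phi(e^{i\theta}z',e^{i\theta}w')$. We apply
\eqref{eq:Phi} at $(z',w')$, divide by $\abs\theta$ and let $\theta\to0$ to get
\[
  \tfrac12\abs{\varphi'(\lambda)}\le\abs{\lambda\varphi'(\lambda)}
  \lesssim(1+\abs z^2+\abs w^2)\,e^{\frac Q{8\tau}},\qquad r\le\lambda\le1.
\]
Finally, $K(z,rw)=K(rz,w)$, and this number has modulus
$e^{(\abs z^2+\abs w^2-Q)/(4t)}$. Therefore
\[
  \kappa_r(z,w)=e^{-\frac Q{4t}}\abs{\varphi(1)-\varphi(r)}
  \le e^{-\frac Q{4t}}\int_r^1\abs{\varphi'(\lambda)}\dd\lambda,
\]
which proves \eqref{eq:goal}.
\end{proof}

\section{Self-Adjointness}\label{sec:sa}

\begin{thm}\label{thm:main}
Let $f:\CC^n\to\BK$ be a hermitian symbol and let $0\le s<t/2$. Suppose that
$F=\widetilde f^{(s)}$ is differentiable and satisfies \eqref{eq:osc}, or, more
generally, that it satisfies \eqref{eq:rot}. Then $T_f$ with the domain
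\eqref{eq:domain} is self-adjoint, and each of $\PK$, $\EK$ and $\SK$ is a core
for it.
\end{thm}

To see that \eqref{eq:rot} is more general, put $w=0$ in \eqref{eq:osc} to get
$\norm{\partial_jF(u)}\lesssim1+\abs u$. Then apply the mean value inequality to
the matrix elements of $F$ along the circular arc from $u$ to $e^{i\theta}u$,
which has length $\abs\theta\abs u$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: $T_f$ is the adjoint of its restriction $S$ to $\EK$.}
Since $f$ is hermitian, for all $g\in\HK$, $z\in\CC^n$ and $x\in\K$ we have
\begin{equation}\label{eq:adj}
  \ip{T_fg(z)}x=\ip g{fK_zx}=\ip g{SK_zx}.
\end{equation}
By \eqref{eq:rk} and \eqref{eq:adj}, a function $h\in\HK$ satisfies
$\ip h{K_zx}=\ip g{SK_zx}$ for all $z,x$ if and only if $h=T_fg$. Thus $T_f=S^*$.
In particular, $T_f$ is closed.

\smallskip
\emph{Step 2: $\PK$ is a core.}
Let $g\in D(T_f)$ and $\frac12\le r<1$. For $h\in\HK$, \eqref{eq:rk} gives
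\[
  \norm{f(z)h(rz)}\le\norm h\,\norm{f(z)}\,e^{\frac{r^2\abs z^2}{4t}},
\]
and the right side lies in $L^2(\CC^n,\mu)$. So $T_fV_r$ is everywhere defined and
bounded. If $p_m\in\PK$ converge to $g$, the polynomials $V_rp_m$ therefore
converge to $V_rg$ in the graph norm. It remains to show that $V_rg\to g$ in the
graph norm as $r\uparrow1$. As $V_rg\to g$ and $V_rT_fg\to T_fg$, this amounts to
\[
  h_r\coloneqq T_fV_rg-V_rT_fg\longrightarrow0.
\]
We have $SK_zx=A(\,\cdot\,,z)x$ and $A(w,z)^*=A(z,w)$. Hence \eqref{eq:adj} and
$V_r^*=V_r$ yield
\begin{align*}
  \ip{h_r(z)}x&=\ip g{V_rSK_zx-SK_{rz}x}\\
  &=\int\bigl\langle\bigl(A(z,rw)-A(rz,w)\bigr)g(w),x\bigr\rangle\dd\mu(w).
\end{align*}
With $G(w)=e^{-\abs w^2/(4t)}\norm{g(w)}$, which belongs to $L^2(\CC^n,\dd w)$, we
obtain
\[
  e^{-\frac{\abs z^2}{4t}}\norm{h_r(z)}
  \lesssim\int\kappa_r(z,w)G(w)\dd w
  \lesssim\int e^{-\delta\abs{z-w}^2}G(w)\dd w
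\]
from Lemma~\ref{lem:kernel}. The middle term tends to zero for each $z$, by the
lemma and dominated convergence. The last term does not depend on $r$, and it
lies in $L^2(\CC^n,\dd z)$ as the convolution of an $L^1$-function with an
$L^2$-function. A second use of dominated convergence gives $\norm{h_r}\to0$.

\smallskip
\emph{Step 3: Conclusion.}
The operator $T_f$ is symmetric on the core $\PK$, and hence on $D(T_f)$. By
Step~1,
\[
  T_f\subset T_f^*=S^{**}=\overline S\subset T_f.
\]
So $T_f$ is self-adjoint and $\EK$ is a core. The space $\SK$ is a core because it
lies between $\PK$ and $D(T_f)$.
\end{proof}

Theorem~\ref{thm:scalar} is the case $\K=\CC$.

\section{Examples and Applications}\label{sec:examples}

The first example shows that the exponent $2$ in \eqref{eq:rot} cannot be raised.
It is a Jacobi matrix of the classical limit circle type. For the exponent $3$
one can also use Janas' example $\Re z^3$; see \cite[Ex.~1]{BLSW}.

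\begin{ex}
Let $n=1$, $t=\frac12$, $p>2$ and $f(z)=\abs z^{p-1}\Re z$, so that
$\abs{f(e^{i\theta}z)-f(z)}\le\abs\theta\abs z^p$. In the orthonormal basis
$e_k=z^k/\sqrt{k!}$, polar coordinates give $T_fe_k=a_ke_{k+1}+a_{k-1}e_{k-1}$,
where $a_{-1}=0$ and
\[
  a_k=\frac{\Gamma(k+\frac{p+3}2)}{2\sqrt{k!\,(k+1)!}},\qquad
  \frac{a_{k-1}}{a_k}=1-\frac p{2k}+O(k^{-2}).
\]
Every solution of $a_kc_{k+1}+a_{k-1}c_{k-1}=0$, $k\ge1$, is thus $O(k^{-p/4})$
and square summable. Let $g$ and $h$ be the sums $\sum c_ke_k$ for
$(c_0,c_1)=(1,0)$ and $(0,1)$, respectively. Expanding $K$ shows that
$T_fg(z)=\sum_k\ip g{T_fe_k}e_k(z)=0$, and likewise $T_fh=a_0e_0$. So
$g,h\in D(T_f)$ and $\ip{T_fh}g=a_0\ne0=\ip h{T_fg}$. Hence $T_f$ is not
symmetric on its natural domain.
\end{ex}

On the other hand, \eqref{eq:rot} does not limit the degree of growth of the
symbol itself.

\begin{ex}
Let $f$ be a differentiable hermitian symbol whose angular derivative
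$\frac{\mathrm d}{\mathrm d\theta}f(e^{i\theta}z)|_{\theta=0}$ has norm
$\lesssim1+\abs z^2$. Then \eqref{eq:rot} holds with $s=0$, and
Theorem~\ref{thm:main} applies. This is \cite[Cor.~18]{BLSW}, with the quadratic
bound on $f$ relaxed to a polynomial one. It covers, for instance, the
indefinite quartic symbol $\abs{z_1}^4-\abs{z_2}^4+\Re(z_1z_2)$ on $\CC^2$.
\end{ex}

\section{Outlook}

Condition \eqref{eq:rot} also has a classical meaning. Along the Hamiltonian flow
of a real $C^2$-symbol $f$, the time derivative of $\frac12\abs z^2$ is, up to
sign, the angular derivative of $f$. So \eqref{eq:rot} with $s=0$ makes the flow
complete, by Gr\"onwall's inequality, and it makes $T_f$ self-adjoint for every
$t>0$. This agrees with the conjecture in \cite[Sec.~7]{BLSW} that the two
properties go together for sufficiently regular symbols and small $t$.

We used $s<t/2$ only to ensure $\delta>0$. At $s=t/2$ the Berger-Coburn estimate
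fails for general symbols \cite{Lo}. Our argument does not decide whether
Theorem~\ref{thm:main}, in which the symbol is polynomially bounded, extends to
this endpoint.

\end{document}
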